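\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}
\newcommand{\R}{\mathrm R}
\newcommand{\Od}{\mathcal O^\dagger}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Dc}{\mathrm D^{\mathrm b}_{\mathrm{cons}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}

\title{Rigid cohomology in residue characteristic zero\\ Finiteness and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

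\begin{document}
\maketitle

\begin{abstract}
We study Le Stum's constructible crystals on algebraic varieties over a field $k$ of characteristic zero, with coefficients in $k((t))$.
We show that they are stable under higher direct images by any smooth morphism, proper or not, and that their cohomology is finite dimensional on any variety.
We construct a Verdier duality on complexes with constructible crystalline cohomology and a direct image with compact support along any morphism, and we prove Poincar\'e duality.
We also show that every convergent isocrystal on a smooth variety is overconvergent in a unique way, with the same cohomology.
No condition is imposed on exponents or on irregularity.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{History}

Berthelot designed rigid cohomology for varieties of characteristic $p$ (\cite{Ber86}, \cite{LS07}).
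Le Stum extended it in \cite{LS17} and \cite{LS22} to locally noetherian schemes of any characteristic, with constructible crystals as coefficients.
The second article leaves three questions open.
\begin{enumerate}
\item When is the direct image of a crystal again a crystal (section 3.5 there)?
\item Does the overconvergent direct image $\gamma_\dagger$ extend from embeddings to other morphisms, and is there a cohomology with compact support (sections 2.5 and 6.4)?
\item Is there a duality for complexes with constructible crystalline cohomology (section 5.5)?
\end{enumerate}

In characteristic $p$, the first question for a proper smooth morphism is Berthelot's conjecture.
It was settled for constant coefficients by Ertl and Vezzani \cite{EV24}, and in general by Qin \cite{Qin26}, who also reports an independent proof by D'Addezio.
Qin constructs six operations on a large category of solid crystals, without finiteness conditions.
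In the presence of a Frobenius structure, finiteness is due to Kedlaya \cite{Ked06}, and operations preserving it come from arithmetic $\mathcal D$-modules (\cite{CT12}, \cite{Laz23}).
Some such hypothesis is needed: on $\mathbb G_m$, the isocrystal $x^a$ may have infinite dimensional cohomology when $a\in\mathbb Z_p$ is a Liouville number.

In residue characteristic zero, the closest earlier work is that of R\k{a}czka \cite{Rac24}.
He proved that holonomic $\mathcal D$-modules on a smooth quasi-compact rigid variety over $k((t))$ have finite dimensional de Rham cohomology.
This covers the \emph{convergent} cohomology of a smooth variety, but not overconvergent coefficients, for which the growth at infinity has to be controlled.

We answer the three questions for varieties over a field of characteristic zero.
We prove nothing new in characteristic $p$, where theorems A and B below are false as stated, and we do not treat more general noetherian bases.

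\subsection*{Overview}

Let $k$ be a field of characteristic zero and $K=k((t))$.
Every complete discretely valued field of residue characteristic zero has this form.
If $X$ is a variety over $k$, we denote by $\Dc(X)$ the full subcategory of the derived category of modules on the overconvergent site $(X/K)^\dagger$ made of the bounded complexes whose cohomology sheaves are constructible crystals.

\begin{main}
On a smooth variety over $k$, restriction from overconvergent to convergent isocrystals is an equivalence of categories, and it preserves cohomology.
\end{main}

\begin{main}
Let $f:Y\to X$ be a morphism of varieties and $E$ a constructible crystal on $Y$.
Then all $\R^if_*E$ are constructible modules.
In particular, the rigid cohomology of $E$ is finite dimensional.
If $f$ is smooth, then $\R f_*$ sends $\Dc(Y)$ to $\Dc(X)$.
\end{main}

\begin{main}
For any variety $X$, with diagonal $\Delta$, there is a contravariant functor $\DD$ from $\Dc(X)$ to itself such that
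\[
\RHom(G,\DD F)\simeq\RHom(F\boxtimes G,\Delta_\dagger\Od)\quad\text{and}\quad \DD\circ\DD\simeq\mathrm{Id}.
\]
It commutes with restriction to open subsets, and with $\beta_\dagger$ for closed embeddings $\beta$.
If $X$ is smooth of pure dimension $d$ and $E$ is an overconvergent isocrystal, then $\DD E\simeq E^\vee[-2d]$.
For any morphism $f$, the functor $f^{-1}$ on $\Dc$ has a left adjoint $f_!$.
\end{main}

Then $f_\dagger:=\DD f_!\DD$ extends the overconvergent direct image to all morphisms, and $f_!$ provides a cohomology with compact support that satisfies Poincar\'e duality (theorem \ref{poinc}).

The proofs start from the remark that an isocrystal is a $t$-adic deformation of an algebraic connection, and that it is overconvergent when the order of the poles grows at most linearly with the power of $t$.
Successive approximation preserves linear growth if each step raises the order of the poles by a \emph{bounded} amount.
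We obtain such a bound from the good lattices of Esnault and Sabbah \cite{ES19}, which rest on the work of Kedlaya \cite{Ked11} and Mochizuki \cite{Moc11}.
Theorem A follows by using Kuranishi's gauge \cite{Kur65}.
For theorem B, we prove a similar bound for families of curves and use a d\'evissage in the spirit of \cite{Ked06}.

The obstacle to duality is that the naive dual of a constructible crystal is not a crystal.
We avoid it by showing that $\Dc(\A^n)$ is generated by objects that become \emph{isocrystals} after a Gaussian twist followed by a Fourier transform.
We dualize these isocrystals and transform back.

\subsection*{Content}

Section one is algebraic and contains the estimates.
Theorem A is proved in section two and theorem B in section three.
Section four is devoted to the Fourier transform and section five to duality.

\subsection*{Notations/conventions}

A \emph{variety} is a separated $k$-scheme of finite type.
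A \emph{chart} is an integral affine variety endowed with \'etale coordinates.
A \emph{module on $X$} is an $\Od$-module on $(X/K)^\dagger$.
It is \emph{constructible} if it is finitely presented on each member of a finite partition of $X$ into locally closed subvarieties.
An \emph{isocrystal} is a finitely presented crystal, which is the same thing as an overconvergent isocrystal.
Derived categories are seen as stable $\infty$-categories, so that finite limits make sense.
Recall that the tube of a closed subset is open and that the tube of an open subset is closed.

We use the following results of \cite{LS22}, to which the numbers refer.
\begin{enumerate}
\item[(L1)] For any $f:Y\to X$ and $S\to X$, we have $(\R f_*F)_{|S}\simeq\R f_{S*}(F_{|Y_S})$ (A.1).
\item[(L2)] For an embedding $\gamma$, the realizations of $\gamma_\dagger$ and $\R\gamma_*$ are given by $]\gamma[_!$ and $\R]\gamma[_*$.
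The functor $\gamma_\dagger$ is exact, commutes with base change and preserves constructible crystals.
For an open embedding $\alpha:U\hookrightarrow X$, we have $\alpha_\dagger=\alpha_*=\R\alpha_*$.
If $\beta:Z\hookrightarrow X$ is a closed complement, any crystal sits in an exact sequence
\[
0\to\beta_\dagger E_{|Z}\to E\to\alpha_*E_{|U}\to0
\]
(2.13, 2.17, 3.27, 3.32, 5.24).
Looking at stalks, one sees that a finite open covering $(U_i)$ provides a finite \v Cech resolution of $E$ by sums of the $\alpha_{I*}E_{|U_I}$.
\item[(L3)] A geometric materialization of $X$ covers $(X/K)^\dagger$ (1.5).
If $E$ is a constructible crystal on $Y$, the realization of $\R f_*E$ on $(X',V)$ is the relative de Rham cohomology of $E$ on any geometric materialization of $Y\times_XX'$ over $V$ (2.11, 6.17).
When the map of tubes is quasi-compact and quasi-separated, this cohomology commutes with restriction to the tube of a subscheme of $X'$ (5.13).
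\item[(L4)] On a smooth affine variety $\Spec A$, an isocrystal is a finite projective $A_K^\dagger$-module with an overconvergent integrable connection.
Its cohomology is de Rham cohomology (5.33, 6.22).
\item[(L5)] If $g$ is a finite \'etale morphism of smooth affine varieties, then $\R g_*$ sends isocrystals to isocrystals.
If $g$ is Galois, an isocrystal $E$ is a direct factor of $g_*g^{-1}E$ (6.23, 6.24).
\item[(L6)] A proper surjective morphism is universally of cohomological descent for constructible crystals (7.9).
\end{enumerate}

\section{Tame operators}

We show that the operators which compute algebraic de Rham cohomology can be inverted, up to a finite part, with a bounded loss of degree.

\subsection{Degrees}

A \emph{degree} on a finitely generated $k$-algebra $A$ is obtained by choosing generators $y_j$ and positive integer weights $w_j$.
Then $\deg a$ is the least weighted degree of a polynomial in the $y_j$ that represents $a$.
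If $M$ is a finite projective $A$-module with generators $e_i$, we let $\deg m$ be the least value of $\max\deg a_i$ for $m=\sum a_ie_i$.
Changing the $e_i$ changes this function by a bounded amount.

\begin{dfn}
A $k$-linear map $u$ is \emph{tame} if there is a constant $c$ such that $\deg u(m)\le\deg m+c$ for all $m$.
\end{dfn}

Linear maps and connections are tame.
For $\rho=|t|^{-1/\nu}$ with $\nu\ge1$, we introduce the Banach space
\[
M_\rho:=\Big\{\sum m_nt^n\in M((t))\ :\ |t|^n\rho^{\deg m_n}\to0\Big\}
\]
with norm $\max|t|^n\rho^{\deg m_n}$.
If $X=\Spec A$, then $A_\rho$ is the algebra of the affinoid domain $\{|y_j|\le\rho^{w_j}\}$ of $X_K^{\mathrm{an}}$, and $M_\rho=A_\rho\otimes_AM$.
When $\rho\to1$, these domains form a fundamental system of neighborhoods of the tube of $X$.
The weak completion
\[
M^\dagger=\Big\{\sum m_nt^n\in M[[t]]\ :\ \deg m_n\le O(n)\Big\}
\]
does not depend on the degree, and $M^\dagger_K=\bigcup_\rho M_\rho$.

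A tame map extends to $M_\rho$ with norm at most $\rho^c$.
An element $\omega$ of $t\Hom_A(M,N)^\dagger$ has norm at most $\max_{n\ge1}|t|^n\rho^{cn}$ for some $c$.
Hence:

\begin{lem}\label{small}
If $\omega\in t\Hom_A(M,N)^\dagger$ and $h$ is a tame map defined on $N$, then $h\omega$ has norm less than $1$ on $M_\rho$ for $\rho$ close to $1$. \qed
\end{lem}

\subsection{The de Rham complex}

\begin{prop}\label{contr}
Let $X=\Spec A$ be a chart, $M$ a finite $A$-module with an integrable connection and $(C,d)$ its de Rham complex.
There exist a degree on $A$, a tame projector $\pi$ of $C$ onto a finite dimensional subcomplex $H$ with zero differential, and a tame homotopy $h$ such that
\[
dh+hd=1-\pi\quad\text{and}\quad h^2=h\pi=\pi h=0.
\]
\end{prop}

\begin{proof}
After replacing $k$ with its algebraic closure in $A$, we may assume that $X$ is geometrically irreducible.
By blowing up the boundary of a projective closure, we find a smooth projective compactification $X_0$ whose boundary is a strict normal crossings divisor and supports an effective ample divisor.

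We apply theorems 1.3 and 2.4 of \cite{ES19}.
They provide a smooth projective compactification $j:X\hookrightarrow\overline X$ dominating $X_0$, with strict normal crossings boundary $D$, and locally free lattices $M_i\subset j_*M$, with the following property.
For any effective divisor $D'$ supported on $D$, the sheaves $\Omega^i_{\overline X}(\log D)\otimes M_i(D')$ form a subcomplex of $j_*(\Omega_X^\bullet\otimes M)$ and the inclusion is a quasi-isomorphism.

Since $X_0$ is smooth, some exceptional divisor is relatively ample for $\overline X\to X_0$ (\cite{KM98}, lemma 2.62).
Therefore $D$ is the support of an effective ample divisor $D'$.
We replace $D'$ with a multiple whose section ring is generated in degree one, and give weight $1$ to a basis of $\Gamma(\overline X,\mathcal O(D'))$.
Set
\[
F_nC^i:=\Gamma\big(\overline X,\Omega^i_{\overline X}(\log D)\otimes M_i(nD')\big).
\]
As $\bigoplus_{n\ge0}F_nC^i$ is finite over the section ring, the least $n\geq 0$ with $m\in F_nC$ differs from $\deg m$ by a bounded amount.

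By Serre vanishing, $F_nC\to C$ is a quasi-isomorphism for $n\ge n_0$.
Thus $F_{n+1}C/F_nC$ is an acyclic complex of vector spaces, and $F_{n+1}C=F_nC\oplus G_{n+1}$ with $G_{n+1}$ an acyclic subcomplex.
Write also $F_{n_0}C=H\oplus G_{n_0}$, with $G_{n_0}$ acyclic and $d=0$ on $H$.
We take for $\pi$ the projection of $C=H\oplus\bigoplus G_n$ onto $H$, and for $h$ a sum of contractions of square zero of the $G_n$.
Both preserve $F_nC$ for $n\ge n_0$ and are therefore tame.
\end{proof}

\subsection{Families of curves}\label{fam}

Let $\Spec R$ be a chart and $a_1,\dots,a_r\in R$ elements whose differences are invertible ($r=0$ is allowed).
We set
\[
z_0:=x,\qquad z_i:=\frac1{x-a_i},\qquad A:=R[z_0,\dots,z_r].
\]
The $R$-module $A$ is free on $1$ and the $z_s^n$ for $n\ge1$.
We use a degree on $R$ for which all $a_i$ and $(a_i-a_j)^{-1}$ have degree at most $1$.
The relations
\[
z_iz_j=\frac{z_i-z_j}{a_i-a_j}\quad\text{and}\quad z_0z_i=1+a_iz_i
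\]
show that, in a monomial of total degree $n$ in $z_0,\dots,z_r$, the coefficient of $z_s^m$ has degree at most $n-m$.
Hence, if we give weight $w\ge1$ to all $z_s$, the resulting degree on $A$ is
\[
\deg\Big(\sum r_{s,m}z_s^m\Big)=\max(\deg r_{s,m}+wm).
\]

Let $M$ be a finite $A$-module with an integrable connection over $k$.
We say that $M$ is \emph{in companion form} if $(M,\partial_x)$ is a direct sum of modules $A^\mu$ on which
\[
\partial_x(y_0,\dots,y_{\mu-1})=\Big(y_0'-y_1,\ \dots,\ y_{\mu-2}'-y_{\mu-1},\ y'_{\mu-1}+\sum c_iy_i\Big).
\]
The next statement is a version with parameters and bounds of the classical index computation (\cite{Mal74}).

\begin{prop}\label{border}
Assume that $M$ is in companion form.
After inverting a nonzero element of $R$, and for $w$ large, there is a tame $R$-linear bijection with tame inverse
\[
\Psi:M\oplus R^a\to M\oplus R^b
\]
whose component $M\to M$ is $\partial_x$.
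\end{prop}

\begin{proof}
We treat each summand separately.
Invertible triangular matrices of differential operators, which are tame, turn $\partial_x$ into the direct sum of the identity of $A^{\mu-1}$ and of
\[
L:=\partial_x^\mu+\sum c_i\partial_x^i:A\to A.
\]
It is therefore enough to deal with $L$.

In $R((1/z_s))$, we can write $L(z_s^n)=\sum_{l\le e_s}b_{s,l}(n)z_s^{n+l}$, where the $b_{s,l}$ are polynomials over $R$ and $b_s:=b_{s,e_s}\ne0$.
We invert the leading coefficient of each $b_s$.
By lemma \ref{expo} below, $b_s$ is then the product of a unit and of a polynomial with coefficients in a finite extension of $k$ contained in $R$.
So $b_s(n)$ is invertible for large $n$, and $\deg b_s(n)^{-1}$ is bounded.

In the basis of $A$, the element $L(z_s^n)$ involves $z_{s'}^m$ with $s'\ne s$ only for bounded $m$.
It is also a $k$-linear combination of monomials of total degree at most $n+O(1)$, multiplied by elements of a fixed finite subset of $R$.
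The coefficient of $z_s^m$ thus has degree at most $n-m+O(1)$.

For $n_0$ large, let $A_0$ (resp.\ $A_1$) be the span of the $z_s^n$ (resp.\ of the $z_s^{n+e_s}$) for all $s$ and all $n\ge n_0$.
Let $A_0'$ and $A_1'$ be the finite free complements spanned by the other basis elements, and $L_0:A_0\to A_1$ the component of $L$.
The map $J:z_s^n\mapsto b_s(n)z_s^{n+e_s}$ is a tame bijection $A_0\to A_1$ with tame inverse.
We have $L_0J^{-1}=1+Q$, where
\[
Q(z_s^m)=\sum_{j\ge1}r_jz_s^{m-j}\quad\text{with}\quad\deg r_j\le j+c,
\]
for a constant $c\ge0$ that does not depend on $m$ or $w$.
If $w\ge c+1$, then $Q$ does not increase degrees.
Being locally nilpotent, $Q$ has the property that $1+Q$ is invertible, and the inverse does not increase degrees either.
Thus $L_0$ has a tame inverse.

We finally define $\Psi:A\oplus A_1'\to A\oplus A_0'$ by $\Psi(y,u)=(Ly+u,\mathrm{pr}(y))$, where $\mathrm{pr}$ is the projection onto $A_0'$.
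This map is block triangular, and its diagonal blocks are $L_0$ and two identities.
\end{proof}

The proof relied on the following standard consequence of integrability.

\begin{lem}\label{expo}
The roots of $b_s$ are algebraic over $k$.
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of the fraction field of $R$, and $z:=z_s$.
It is enough to consider a root $\lambda\in\Omega$ such that $b_s(\lambda-j)\ne0$ for all integers $j\ge1$.
Then $L$ has a formal solution in $z^\lambda(1+z^{-1}\Omega[[z^{-1}]])$.
This gives an element $m\ne0$ of $M\otimes_A\Omega((1/z))$ which is killed by $T:=z\partial_z+\lambda$.

Let $\delta$ be a $k$-derivation of $\Omega$, acting on the coefficients of series.
By integrability, $\delta$ commutes with $z\partial_z$ on our module, so that
\[
T^j\delta=\delta T^j-j\,\delta(\lambda)T^{j-1}\quad\text{and}\quad T^j\delta^jm=(-1)^jj!\,\delta(\lambda)^jm.
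\]
If $\delta(\lambda)\ne0$, we get arbitrarily long chains $v_1=m,v_2,\dots$ with $Tv_i=v_{i-1}$.
Consider the first relation $v_j=\sum_{i<j}g_iv_i$ over $\Omega((1/z))$.
Applying $T$ and looking at the coefficient of $v_{j-1}$ gives $z\partial_zg_{j-1}=1$, which is impossible.
Hence $\delta(\lambda)=0$ for all $\delta$.
\end{proof}

\section{Isocrystals}

We describe isocrystals as deformations of algebraic connections and prove theorem A.

\subsection{Lattices}

Let $X=\Spec A$ be a chart and $\partial_1,\dots,\partial_d$ the derivations attached to its coordinates.
Since factorials are units, a convergent isocrystal on $X$ is a finite projective $A((t))$-module with an integrable connection such that $\|\partial^\nu m\|\eta^{|\nu|}\to0$ for all $m$ and all $\eta<1$.

\begin{lem}\label{latt}
Up to isomorphism, the convergent (resp.\ overconvergent) isocrystals on $X$ are exactly the modules $M((t))$ (resp.\ $M_K^\dagger$) endowed with an integrable connection $\nabla+\omega$, where $(M,\nabla)$ is a finite $A$-module with an integrable connection and
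\[
\omega\in t(\End M\otimes\Omega^1_A)[[t]]\qquad(\text{resp.}\quad\omega\in t(\End M\otimes\Omega_A^1)^\dagger).
\]
\end{lem}

We call $M$ a \emph{reduction} of the isocrystal.

\begin{proof}
Let $\mathcal M$ be convergent of rank $r$.
We embed it as a direct factor in a free module and let $N_0$ be its unit ball, which is a finite $A[[t]]$-module.
Let $\mathcal O$ be the discrete valuation ring $A[[t]]_{(t)}$ and $L:=\mathcal O\otimes N_0$, so that $N_0=L\cap\mathcal M$.

For fixed $i$, the $L_n:=\sum_{j\le n}\partial_i^jL$ are $\mathcal O$-lattices.
If they were strictly increasing, $L_n/L$ would have length at least $n$.
We would then have $\|\partial_i^je\|\ge|t|^{-n/r}$ for some $j\le n$ and some $e$ in a fixed finite set of generators, which contradicts convergence.
So $L_n=L_{n+1}$ for some $n$, and the powers of $\partial_i$ are uniformly bounded.

It follows that $N:=\sum_\nu\partial^\nu N_0$ is a finite $A[[t]]$-module which is stable under the connection.
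The $A$-module $M:=N/tN$ carries a connection and is therefore projective.
Since $N$ has no $t$-torsion, Nakayama's lemma gives $N\simeq M[[t]]$.

Let now $\mathcal M$ be overconvergent, and $N$ a stable lattice in its completion.
The ring $A^\dagger$ is noetherian (\cite{Ful69}), $t$ lies in its radical and its completion is $A[[t]]$.
Therefore $\mathcal M\cap N$ is a stable finite $A^\dagger$-module with the same reduction $M$ as $N$.
As before, it is isomorphic to $M^\dagger$.

Conversely, convergence of $M((t))$ is clear.
On $M_\rho$, the $\partial_i$ have norm at most $\rho^c$ for $\rho$ close to $1$.
The Taylor series thus converges on $\Spa A_\rho\times\{|\xi|\le\eta\}$ whenever $\rho^c\eta<1$.
By the strong fibration theorem (\cite{LS17}), these domains cover a neighborhood of the tube of the diagonal.
\end{proof}

\subsection{The comparison theorem}

\begin{prop}\label{compar}
For an isocrystal $(M_K^\dagger,\nabla+\omega)$ on a chart, the inclusion $M_K^\dagger\subset M((t))$ induces a quasi-isomorphism of de Rham complexes.
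Both compute the cohomology of a complex with terms $\mathrm H^i_{\mathrm{dR}}(M)\otimes_kK$, whose differential is zero when $\omega=0$.
\end{prop}

\begin{proof}
Proposition \ref{contr} gives $C=H\oplus S\oplus dS$, with $S:=hC$ and tame projectors.
The map $h$ kills $H\oplus S$ and induces a bijection $dS\simeq S$.
All this persists in $C^\dagger_K$ and in $C((t))$.

On the corresponding completion $\widetilde S$ of $S$, we have $h(d+\omega)=1+h\omega$.
This is invertible, by lemma \ref{small} in the first case and by $t$-adic completeness in the second.
So in both cases $\widetilde S\oplus(d+\omega)\widetilde S$ is an acyclic subcomplex, and $H\otimes_kK$ is a complement to it.
The inclusion induces an isomorphism between the two quotients.
\end{proof}

\begin{proof}[Proof of theorem A]
Both kinds of isocrystals glue along open coverings, and both cohomologies have \v Cech spectral sequences (\cite{LS07}).
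We may therefore assume that $X$ is a chart.
Proposition \ref{compar} gives the assertion about cohomology.
Applied in degree zero to an internal Hom, it gives full faithfulness.

Let now $(M((t)),\nabla+\omega)$ be convergent, with $\omega=\sum_{n\ge1}\omega_nt^n$.
We apply proposition \ref{contr} to $\End M$.
Conjugating by $1-t^nh(\omega_n)$ preserves $\omega_1,\dots,\omega_{n-1}$ and replaces $\omega_n$ with $\omega_n-dh\omega_n$, which is killed by $h$.
We do this for $n=1,2,\dots$ in turn.
The product of these automorphisms converges $t$-adically, so we may assume that $h\omega=0$.

Integrability reads $d\omega=-\omega\wedge\omega$.
Since $\omega=\pi\omega+hd\omega$, we obtain
\[
\omega_n=\pi\omega_n-\sum_{a+b=n}h(\omega_a\wedge\omega_b).
\]
Choose $c\geq 0$ such that the elements of $H$ have degree at most $c$ and $\deg h(u\wedge v)\le\deg u+\deg v+c$.
By induction, $\deg\omega_n\le(2n-1)c$.
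Lemma \ref{latt} then shows that $(M^\dagger_K,\nabla+\omega)$ is an overconvergent isocrystal, and its completion is the one we started from.
\end{proof}

\begin{xmp}
\begin{enumerate}
\item The rigid cohomology of a smooth variety with constant coefficients is $\mathrm H_{\mathrm{dR}}(X/k)\otimes_kK$.
\item The connection $d+dx$ defines an isocrystal on $\A^1$.
We denote by $\LL(\varphi)$ its pullback by a regular function $\varphi$ on a variety.
We have $\LL(\varphi+\psi)\simeq\LL(\varphi)\otimes\LL(\psi)$.
If $\varphi$ is a nonzero linear form on an affine space, then $\LL(\varphi)$ has no cohomology.
\end{enumerate}
\end{xmp}

\section{Direct images}

We prove theorem B, first for curves, then for smooth morphisms and finally in general.

\subsection{Recognizing constructible crystals}

\begin{lem}\label{recog}
Let $G$ be a module on $X$.
Assume that $X$ has a finite partition into locally closed subvarieties $S$ such that
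\begin{enumerate}
\item[(a)] $G_{|S}$ is finitely presented;
\item[(b)] for all $(X',V)$ over $X$, with $S':=S\times_XX'$, the realization of $G$ on $(S',V)$ is the restriction to $]S'[_V$ of its realization on $(X',V)$.
\end{enumerate}
Then $G$ is a constructible crystal.
Moreover, constructible crystals are flat, and both constructible crystals and constructible modules are stable under kernels, cokernels and extensions in the category of all modules.
\end{lem}

\begin{proof}
Bijectivity of a transition map may be checked on the tubes of the strata.
By (b), it becomes there a transition map of $G_{|S}$, which is bijective by (a).

On a smooth affine variety, an isocrystal is locally free by (L4).
This applies to the cokernel of a morphism of isocrystals, so the kernel is locally free too.
An extension of isocrystals is also an isocrystal.
The remaining assertions follow by choosing smooth affine strata, because condition (b) is stable under kernels, cokernels and extensions.
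\end{proof}

In particular, $\Dc(X)$ is stable under cones, direct factors, tensor products and pullbacks.
We say that a complex on an integral variety is \emph{generically finite} if, over some dense open subset, it is bounded and its cohomology sheaves are isocrystals.
This property is stable under cones and direct factors.

\subsection{Curves}

\begin{prop}\label{curve}
With the notations of section \ref{fam}, let $f:Y=\Spec A\to X=\Spec R$.
If $E$ is an isocrystal on $Y$ with a reduction in companion form, then $\R f_*E$ is generically finite.
\end{prop}

\begin{proof}
We shrink $X$ and choose $\Psi$ as in proposition \ref{border}.
The relative connection of $E$ is $D:=\partial_x+\omega_x$ with $\omega_x\in t(\End M)^\dagger$.
Let $\Psi_\omega$ be obtained from $\Psi$ by replacing the component $\partial_x$ with $D$.
By lemma \ref{small}, for $\rho$ close to $1$,
\[
\Psi_\omega:M_\rho\oplus R_\rho^a\to M_\rho\oplus R_\rho^b
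\]
is an isomorphism of Banach $R_\rho$-modules.

Write $\Psi_\omega^{-1}(0,y)=(g(y),e(y))$, and let $u:R^a\to M$ be the component of $\Psi$.
The matrix $e$ does not depend on $\rho$, and $Dg=-ue$.
For any complete Tate $R_\rho$-algebra $\Lambda$, the pair $(g,-u)$ defines a morphism
\begin{equation}\label{schur}
\big[\Lambda^b\xrightarrow{\ e\ }\Lambda^a\big]\longrightarrow\big[\Lambda\widehat\otimes_{R_\rho}M_\rho\xrightarrow{\ D\ }\Lambda\widehat\otimes_{R_\rho}M_\rho\big].
\end{equation}
It is bijective on kernels and on cokernels, because $\Lambda\widehat\otimes\Psi_\omega$ is invertible.

Consider now an object $(X',V)$ over the geometric materialization $(X,X_K^{\mathrm{an}})$.
By (L3), the realization of $\R f_*E$ is relative de Rham cohomology on the tube of $Y\times_XX'$ in $\mathbb P^1_V$.
This tube is quasi-compact and quasi-separated over $]X'[_V$.
The stalk at a point $v$ is therefore the cohomology of the part of the tube that lies over the generalizations of $v$.
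This part is the filtered intersection of the affinoid spaces
\[
\Spa\Lambda\times_{\Spa R_\rho}\Spa A_\rho,
\]
where $\rho\to1$ and $\Spa\Lambda$ runs through the affinoid neighborhoods of $v$ that map into $\Spa R_\rho$.
By continuity of cohomology on spectral spaces and acyclicity of affinoids, the stalk is the colimit of the right hand sides of \eqref{schur}.

Since \eqref{schur} is functorial in $\Lambda$, we see that, over $(X,X_K^{\mathrm{an}})$, the modules $f_*E$ and $\R^1f_*E$ are the kernel and the cokernel of $e:(\Od)^b\to(\Od)^a$, and that the other direct images vanish.
As this object covers the site, $\R^1f_*E$ is finitely presented.
It is then locally free by (L4), and so is the kernel of $e$.
\end{proof}

\begin{cor}\label{line}
If $X$ is integral, $p:\A^1_X\to X$ is the projection and $E$ is a constructible crystal on $\A^1_X$, then $\R p_*E$ is generically finite.
\end{cor}

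\begin{proof}
We may shrink $X$ at will.
On a dense affine open subset of $\A^1_X$, $E$ is an isocrystal, and we choose a reduction.
By the cyclic vector theorem, this reduction is in companion form on a smaller dense open subset $U$.
We may assume that the reduced complement $\beta:Z\hookrightarrow\A^1_X$ of $U$ is finite \'etale over $X$ and that $E_{|Z}$ is an isocrystal.

Proposition \ref{curve} applies to $U$ after a finite Galois covering of $X$ that splits $Z$.
By (L5), its conclusion then holds for $U\to X$ itself.
This takes care of the term $\alpha_*E_{|U}$ in (L2), and it remains to treat $\beta_\dagger E_{|Z}$.

Let $g:Z\to X$ be the projection and $F:=p^{-1}g_*E_{|Z}$.
The diagonal is open and closed in $Z\times_XZ$, so $E_{|Z}$ is a direct factor of $F_{|Z}$ by (L1).
After shrinking $X$, the isocrystal $F$ has a free reduction on which $\partial_x$ acts coordinatewise.
Therefore $F$ and $\alpha_*F_{|U}$ have generically finite direct images, and so does $\beta_\dagger F_{|Z}$ by (L2).
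\end{proof}

\subsection{Smooth morphisms}

\begin{thm}\label{smooth}
If $f:Y\to X$ is smooth, then $\R f_*$ sends $\Dc(Y)$ to $\Dc(X)$.
\end{thm}

\begin{proof}
It is enough to consider a single constructible crystal $E$.
The assertion holds for open embeddings and is stable under composition.
It is local on $Y$, because each summand of the \v Cech resolution is the direct image of a constructible crystal on one member of the covering.
We may therefore assume that $X$ is affine, and that $f$ is either the projection $\A^1_X\to X$ or an affine \'etale morphism.
We check the conditions of lemma \ref{recog} for all $\R^if_*E$.

Let $S\subset X$ be an integral closed subvariety.
By (L1), $(\R f_*E)_{|S}$ is a direct image under $f_S$.
It is generically finite by corollary \ref{line} in the first case.
In the second case, over a dense open subset of $S$, the morphism is finite \'etale and $E$ is an isocrystal, so (L5) applies.
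By noetherian induction, there is one finite partition for which (a) holds for all $i$, and the restrictions vanish for $i$ large.

Condition (b) is local on $V$.
We embed $X$ in the $t$-adic projective space $P$ through an affine space and may assume that $(X'\hookrightarrow P'\leftarrow V)$ lies over $(X\hookrightarrow P\leftarrow P_K)$.
In the first case, we set $Q:=\mathbb P^1_P$.
In the second case, $Y$ is defined in $\A^m_X$ by $m$ equations with invertible Jacobian, and we let $Q\subset\mathbb P^m_P$ be defined by bihomogenized liftings of them.

In both cases, $Q\to P$ is proper, it is smooth around $Y$, and $Y$ is open in $Q\times_PX$.
Pulling back, we get a geometric materialization $Q_V$ of $Y\times_XX'$ over $V$.
Its tube is closed in the inverse image of $]X'[_V$, so the map of tubes is quasi-compact and quasi-separated.
Now (L3) gives (b), and also shows that $\R^if_*E$ vanishes as soon as it does on all strata.
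\end{proof}

\subsection{General morphisms}

\begin{proof}[Proof of theorem B]
Only the first two assertions remain.
By (L1) and noetherian induction, it is enough to show that $\R f_*E$ is generically finite when $X$ is integral.
We proceed by induction on $\dim Y$.

Let $Y'\to Y_{\mathrm{red}}$ be a resolution of singularities which is an isomorphism outside a nowhere dense closed subset $Z$, and let $Z'$ be the inverse image of $Z$.
The induction hypothesis applies to $Z$ and $Z'$.
The morphism $Y'\to X$ is smooth over a dense open subset of $X$, where theorem \ref{smooth} applies.
We conclude with lemma \ref{blow} below.
The case $X=\Spec k$ gives finite dimensionality.
\end{proof}

\begin{lem}\label{blow}
In this situation, denote by $E(T)$ the derived direct image on $Y$ of $E_{|T}$, for a variety $T$ over $Y$.
Then there is a distinguished triangle
\[
E\to E(Y')\oplus E(Z)\to E(Z')\to\cdots.
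\]
\end{lem}

\begin{proof}
Let $G(T)$ be the total fiber of the square formed by $E(T)$, $E(Y'_T)$, $E(Z_T)$ and $E(Z'_T)$.
Assume that $T\to Y$ factors through $Y'$.
Then $Y'_T$ is the union of the closed subschemes $T$ and $Z'_T$, which meet along $Z_T$.
Their tubes form an open covering, so $G(T)=0$ by Mayer--Vietoris and (L2).
By (L6), $G(Y)$ is the limit of the $G(T)$ for $T$ in the \v Cech nerve of $Y'\to Y$.
Hence $G(Y)=0$.
\end{proof}

\section{The Fourier transform}

We show that the Fourier transform turns the generators of $\Dc(\A^n)$ into isocrystals.
All complexes now belong to $\Dc$.

\subsection{Formal rules}

\begin{lem}\label{rules}
\begin{enumerate}
\item A morphism is an isomorphism if it is so at all closed points.
\item For a closed embedding $\beta:Z\hookrightarrow X$, the functor $\beta_\dagger$ is left adjoint to $\beta^{-1}$.
If $G$ vanishes outside $Z$, then $\beta_\dagger\beta^{-1}G\simeq G$.
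\item If $f$ is smooth, then $\R f_*F\otimes G\simeq\R f_*(F\otimes f^{-1}G)$.
\item Let $S$ be a chart of dimension $s$ and $\sigma$ a section of the projection $p:X\times S\to X$.
Then $\R p_*\sigma_\dagger G\simeq G[-2s]$, functorially in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds because a constructible crystal is locally free on strata.

For the second, let $j:T\hookrightarrow(X/K)^\dagger$ be the sieve of all $(X',V)$ whose tube coincides with the tube of $Z\times_XX'$.
It contains $(Z/K)^\dagger$.
We see on realizations that $\beta_*$ is exact over $T$, that $\beta_\dagger F=j_!j^{-1}\beta_*F$, and that $j^{-1}G\simeq j^{-1}\R\beta_*\beta^{-1}G$ because the cohomology sheaves of $G$ are crystals.
Therefore
\[
\RHom(\beta_\dagger F,G)\simeq\RHom_T(\beta_*F,\R\beta_*\beta^{-1}G)\simeq\RHom(F,\beta^{-1}G).
\]
The statement about supports follows from (L2).

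In the third assertion, both sides are in $\Dc$ by theorem \ref{smooth}.
The first assertion and (L1) reduce us to the case where $X$ is a point.
We may then assume that $G=\Od$, and this case is trivial.

For the last one, we have $\sigma_\dagger G\simeq\sigma_\dagger\Od\otimes p^{-1}G$, so we may assume that $G=\Od$.
Let $g:X\times S\to\A^s_X$ be the \'etale map given by the coordinates, and $\sigma':=g\sigma$.
By (L1), $\R g_*\sigma_\dagger\Od$ vanishes outside $\sigma'(X)$.
It restricts to $\Od$ on $\sigma'(X)$, since $\sigma(X)$ is open and closed in $g^{-1}\sigma'(X)$.
It is thus isomorphic to $\sigma'_\dagger\Od$, and we may assume that $S=\A^s$.
By translation, induction on $s$ and base change, we are reduced to the origin in $\A^1$ over $\Spec k$.
The result then follows from (L2) and the cohomology of $\A^1$ and $\mathbb G_m$.
\end{proof}

\subsection{Inversion}

For a variety $X$ and $F\in\Dc(\A^n_X)$, we set
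\[
\mathcal F_\pm F:=\R p_{2*}\big(p_1^{-1}F\otimes\LL(\pm x\cdot y)\big)[n],
\]
where $p_1,p_2$ are the projections of $\A^n_X\times_X\A^n_X$.
By theorem \ref{smooth}, this lies in $\Dc(\A^n_X)$.
The next proof is the usual one (see \cite{KL85}).

\begin{prop}\label{inv}
The functors $\mathcal F_+$ and $\mathcal F_-$ are quasi-inverse equivalences.
\end{prop}

\begin{proof}
The complex $\R p_{2*}\LL(x\cdot y)$ on $\A^n$ vanishes at all closed points $y\ne0$, and its fiber at $0$ is $K$.
By lemma \ref{rules}, it is $0_\dagger\Od$.
Base change and the projection formula then give
\[
\mathcal F_\mp\mathcal F_\pm F\simeq\R p_{2*}(p_1^{-1}F\otimes\Delta_\dagger\Od)[2n]\simeq\R p_{2*}\Delta_\dagger F[2n]\simeq F.\qedhere
\]
\end{proof}

\subsection{Gaussian twists}

\begin{thm}\label{gauss}
Let $\gamma:S\hookrightarrow\A^n$ be a locally closed embedding of a chart and $E$ an isocrystal on $S$.
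There is a quadratic form $\varphi$ on $\A^n$ such that $\mathcal F_+(\gamma_\dagger E\otimes\LL(\varphi))$ is a shifted isocrystal.
\end{thm}

\begin{proof}
Let $s:=\dim S$, let $q:Y:=S\times\A^n\to\A^n$ be the projection and $\sigma:S\to Y$ the graph of $\gamma$.
We first claim that $\gamma_\dagger E\simeq\R q_*\sigma_\dagger E[2s]$.
If $S$ is closed in an open subset $U$, both sides are direct images from $U$.
Over $U$, the right hand side vanishes outside $S$, and it restricts to $E$ on $S$ by (L1) and lemma \ref{rules}(4).
The claim follows from lemma \ref{rules}(2).

We substitute this into the definition of $\mathcal F_+$ and integrate the variable $x$ first, using lemma \ref{rules} again.
Up to a shift, our complex is
\[
\R q_*E'\quad\text{with}\quad E':=E\otimes\LL\big(\varphi(\gamma)+\gamma\cdot y\big)\ \text{on}\ Y.
\]

Let $M$ be a reduction of $E$ and choose $\varphi$ as in lemma \ref{weyl} below.
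The lattice $M[[t]]$ gives a stable lattice in the completion of $E'$, and we let $C$ be its relative de Rham complex over $k[y][[t]]$.
This complex is $t$-adically complete and has no $t$-torsion.
The only cohomology of $C/t$ is a finite $k[y]$-module $N$ in degree $s$, which is projective because it carries a connection.
Hence the only cohomology of $C$ is $\widehat N\simeq N[[t]]$ in degree $s$, and it commutes with restriction to the closed points of $\A^n$.

With its Gauss--Manin connection, $\widehat N[1/t]$ is a convergent isocrystal by lemma \ref{latt}.
By theorem A, it comes from an isocrystal $\mathcal N$ on $\A^n$.
We now apply proposition \ref{compar} on $Y$, and then the Leray spectral sequence of the completed de Rham complex:
\[
\Hom(\mathcal N[-s],\R q_*E')=\mathrm H^s(Y,q^{-1}\mathcal N^\vee\otimes E')\simeq\End_\nabla\big(\widehat N[1/t]\big).
\]
Let $u:\mathcal N[-s]\to\R q_*E'$ correspond to the identity.

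At a closed point $y$, the target of $u$ is the rigid cohomology of $E'$ on the fiber, by (L1).
Proposition \ref{compar}, which is compatible with restriction to the fiber, identifies it with the cohomology of the fiber of $C[1/t]$.
Then $u$ becomes the base change map for $\widehat N[1/t]$, which is an isomorphism.
Since $\R q_*E'$ is in $\Dc$ by theorem \ref{smooth}, lemma \ref{rules}(1) shows that $u$ is an isomorphism.
\end{proof}

We still have to choose $\varphi$.
This is a form of Noether normalization for the Weyl algebra, and we refer to \cite{Bor87} for algebraic $\mathcal D$-modules.

\begin{lem}\label{weyl}
Let $M$ be an algebraic integrable connection on $S$.
For a general quadratic form $\varphi$, the relative de Rham cohomology of $M\otimes e^{\varphi(\gamma)+\gamma\cdot y}$ over $k[y]$ is finite and concentrated in degree $s$.
\end{lem}

\begin{proof}
Since $S$ is affine, $N:=\gamma_+M$ is a single holonomic module over the Weyl algebra.
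Write $\varphi=\frac12{}^{\mathrm t}xBx$ with $B$ symmetric.
Up to a shift by $n-s$, our complex is quasi-isomorphic to the Koszul complex of the commuting operators $\partial_i+(Bx)_i+y_i$ on $N[y]$.
Its only cohomology is $N$, in top degree, with $y_i$ acting as $-\partial_i-(Bx)_i$.

For a good filtration with respect to the Bernstein filtration, the support of $\mathrm{gr}\,N$ is a cone of dimension at most $n$ in the space of pairs $(x,\xi)$.
For a fixed nonzero $(x,\xi)$, the equation $\xi+Bx=0$ has no solution $B$ if $x=0$, and imposes $n$ independent conditions otherwise.
The projectivized cone has dimension at most $n-1$.
So, for general $B$, the cone meets the subspace $\xi+Bx=0$ only at the origin.
Then $\mathrm{gr}\,N$ is finite over $k[\xi+Bx]$, and $N$ is finite over $k[\partial+Bx]$.
\end{proof}

\section{Duality}

We prove theorem C and deduce Poincar\'e duality.
Pullback of crystals behaves like the extraordinary inverse image of $\mathcal D$-modules, so that $\Od$ plays the part of the dualizing complex.
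As in that theory, duality is characterized by means of the diagonal.

\subsection{The dual of a constructible complex}

For $F,G\in\Dc(X)$, we set $F\boxtimes G:=p_1^{-1}F\otimes p_2^{-1}G$ and
\[
B_X(F,G):=\RHom_{X\times X}(F\boxtimes G,\Delta_\dagger\Od).
\]
This is symmetric in $F$ and $G$.
We denote by $\DD F$ an object of $\Dc(X)$ that represents $B_X(F,-)$, when there is one.
Existence is stable under cones, and symmetry provides a canonical map $F\to\DD\DD F$.

\begin{prop}\label{affine}
On $\A^n$, the dual $\DD F$ always exists and $F\simeq\DD\DD F$.
\end{prop}

\begin{proof}
If $E$ is an isocrystal, lemma \ref{rules}(4) gives
\begin{equation}\label{dualiso}
B(E,G)\simeq\RHom(p_2^{-1}G,\Delta_\dagger E^\vee)\simeq\RHom(G,\R p_{2*}\Delta_\dagger E^\vee)\simeq\RHom(G,E^\vee[-2n]).
\end{equation}
The universal element is the product of the evaluation map with a generator of $\mathrm H^{2n}B(\Od,\Od)\simeq K$.
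Exchanging the two factors multiplies this generator by a unit.
So $E\to\DD\DD E$ is an isomorphism.

For a polynomial $\varphi$, consider the equivalences $\Phi_\pm:=\mathcal F_\pm(-\otimes\LL(\pm\varphi))$.
Let $\Phi$ be the equivalence of $\Dc(\A^n\times\A^n)$ obtained by twisting with $\LL(\varphi(x)-\varphi(x'))$ and then applying the Fourier transform with kernel $\LL(x\cdot y-x'\cdot y')$.
Base change and the projection formula give
\[
\Phi(F\boxtimes G)\simeq\Phi_+F\boxtimes\Phi_-G.
\]
The twist is trivial on the diagonal.
After integrating $x'$ with lemma \ref{rules}(4), we see that $\Phi(\Delta_\dagger\Od)$ is the direct image of $\LL(x\cdot(y-y'))$ along $x$.
This is $\Delta_\dagger\Od$, as in proposition \ref{inv}.
It follows that
\[
B(F,G)\simeq B(\Phi_+F,\Phi_-G)
\]
functorially in $F$ and $G$.
The proposition therefore holds for $F$ as soon as it holds for $\Phi_+F$.

By theorem \ref{gauss}, it holds for $\gamma_\dagger E$ whenever $E$ is an isocrystal on a chart embedded in $\A^n$.
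By (L2) and noetherian induction, any constructible crystal is a successive extension of such objects.
\end{proof}

\begin{thm}\label{dual}
On any variety, $\DD F$ exists and $F\simeq\DD\DD F$.
The functor $\DD$ commutes with restriction to open subsets and with $\beta_\dagger$ for closed embeddings $\beta$.
If $X$ is smooth of pure dimension $d$ and $E$ is an isocrystal, then $\DD E\simeq E^\vee[-2d]$.
\end{thm}

\begin{proof}
For a closed embedding $\beta:Z\hookrightarrow X$, lemma \ref{rules}(2) gives
\begin{equation}\label{closed}
B_X(\beta_\dagger F,\beta_\dagger G)\simeq B_Z(F,G).
\end{equation}
Hence $\beta^{-1}\DD\beta_\dagger F$ is a dual of $F$ when duals exist on $X$.
By proposition \ref{affine}, they exist on all affine varieties.

In general, choose a finite affine covering $(U_i)$ of $X$.
The \v Cech resolution of $\Od$ resolves $\Delta_\dagger\Od$ by direct images from the $U_I\times U_I$.
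Therefore $B_X(F,G)$ is a finite limit of the complexes
\[
B_{U_I}(F_{|U_I},G_{|U_I})\simeq\RHom\big(G,\alpha_{I*}\DD(F_{|U_I})\big),
\]
and it is representable as a functor of $G$.

For $U\subset X$ open, there is a canonical map $(\DD F)_{|U}\to\DD(F_{|U})$.
By lemma \ref{rules}(2), its fiber at a closed point $x\in U$ is the restriction map $B_X(F,x_\dagger\Od)\to B_U(F_{|U},x_\dagger\Od)$.
By the same lemma, this is the restriction from $X\times x$ to $U\times x$ of
\[
\RHom\big(p_1^{-1}F,(\Delta_\dagger\Od)_{|X\times x}\big).
\]
The second argument is the direct image of its restriction to $U\times x$, so the map is an isomorphism.
Thus $\DD$ commutes with open restrictions.

In particular, $\DD\beta_\dagger F$ vanishes outside $Z$, and \eqref{closed} gives $\DD\beta_\dagger F\simeq\beta_\dagger\DD F$.
Both compatibilities come from maps of symmetric pairings and therefore respect $F\to\DD\DD F$.
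Biduality thus passes from $\A^n$ to affine varieties, and then to all varieties.

Assume finally that $X$ is smooth and connected of dimension $d$.
As in \eqref{dualiso}, we have $\DD E\simeq\R p_{2*}\Delta_\dagger E^\vee\simeq E^\vee\otimes\DD\Od$, and $\DD\Od\simeq\Od[-2d]$ on each open chart.
All nonempty open subsets of $X$ have the same field of constants, hence the same $\mathrm H^0$.
We can therefore rescale these trivializations so that they agree on overlaps, and they glue by the \v Cech resolution.
\end{proof}

\subsection{Compact support}

\begin{thm}\label{shriek}
For any morphism $f:Y\to X$, the functor $f^{-1}:\Dc(X)\to\Dc(Y)$ has a left adjoint $f_!$.
\end{thm}

\begin{proof}
We have to corepresent $G\mapsto\RHom(F,f^{-1}G)$.
This functor is a finite limit of the analogous functors for affine open subsets of $Y$, so we may assume that $Y$ is affine.
Then $f$ is a closed embedding followed by a projection $p:\A^n_X\to X$.
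The closed embedding is covered by lemma \ref{rules}(2).

If $\sigma$ is the zero section, then $p^{-1}G\simeq\mathcal F_+(\sigma_\dagger G)[n]$ by lemma \ref{rules}(4).
Now $\mathcal F_+$ is an equivalence, and theorem \ref{dual} shows that $\DD\sigma^{-1}\DD$ is left adjoint to $\sigma_\dagger$.
\end{proof}

This completes the proof of theorem C.
The functor $f_\dagger:=\DD f_!\DD$ is right adjoint to $\DD f^{-1}\DD$ and is compatible with composition.
By theorem \ref{dual}, it is $\alpha_*$ for an open embedding and $\beta_\dagger$ for a closed one.
It therefore extends the overconvergent direct image.

\begin{xmp}
Let $\alpha:\mathbb G_m\hookrightarrow\A^1$.
Dualizing the sequence in (L2) gives a triangle
\[
\alpha_!\Od\to\Od\to0_\dagger\Od[2]\to\cdots.
\]
Thus $\alpha_!\Od$ has two nonzero cohomology sheaves, which is why duality only exists at the level of complexes.
\end{xmp}

\subsection{Poincar\'e duality}

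Let $a:X\to\Spec k$ be smooth of pure dimension $d$.
We identify $\Dc(\Spec k)$ with the bounded derived category of finite dimensional $K$-vector spaces and set $\R\Gamma_{\mathrm c}(X,F):=a_!F[-2d]$.

\begin{thm}\label{poinc}
For $F\in\Dc(X)$, there is an isomorphism of finite dimensional spaces
\[
\mathrm H^i(X,F)\simeq\mathrm H_{\mathrm c}^{2d-i}\big(X,(\DD F)[2d]\big)^\vee.
\]
If $X$ is proper and geometrically connected, then $\R\Gamma_{\mathrm c}(X,-)\simeq\R\Gamma(X,-)$.
\end{thm}

For an isocrystal, $(\DD F)[2d]$ is the usual dual.

\begin{proof}
The first assertion follows from theorems \ref{dual} and \ref{shriek}:
\[
\RHom(\Od,F)\simeq\RHom(\DD F,\Od[-2d])\simeq\RHom(a_!\DD F,K)[-2d].
\]

For the second, we show that $L:=\R a_*[2d]$ is left adjoint to $a^{-1}$, by the argument with kernels that is used in \cite{Zav23}.
We have $\R p_{i*}\Delta_\dagger\Od\simeq\DD\Od\simeq\Od[-2d]$ for $i=1,2$.
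The map $\Delta_\dagger\Od\to\Od$ therefore induces a unit
\[
F\simeq\R p_{2*}(p_1^{-1}F\otimes\Delta_\dagger\Od)[2d]\to\R p_{2*}p_1^{-1}F[2d]\simeq a^{-1}LF.
\]
An isomorphism $\mathrm H^{2d}(X,\Od)\simeq K$ induces a counit $La^{-1}\to\mathrm{Id}$.

It is enough to check that the two triangle composites are isomorphisms.
By the projection formula, they are obtained, up to isomorphisms, by tensoring with the maps
\[
\Od\simeq\R p_{i*}\Delta_\dagger\Od[2d]\to\R p_{i*}\Od[2d]\to\Od\qquad(i=1,2).
\]
At a closed point $x$ with residue field $k'$, such a map is the morphism
\[
\mathrm H^{2d}(X_{k'},x_\dagger\Od)\to\mathrm H^{2d}(X_{k'},\Od)
\]
of one dimensional vector spaces over $k'((t))$.
It is surjective by (L2), because the algebraic de Rham cohomology of $X_{k'}\setminus\{x\}$ vanishes in degree $2d$.
We conclude with lemma \ref{rules}(1).
\end{proof}

\end{document}
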